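\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Om}{\Omega_\infty}
\newcommand{\cOm}{\overline{\Omega_\infty}}

\begin{document}

\title[Least total curvature flows by a fixed point argument]
{A fixed point construction of least total curvature steady Euler flows
in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gui, Ruiz, Xie and Xu that a strip
carries a smooth bounded steady Euler flow whose vertical velocity is positive
and whose horizontal velocity changes sign on exactly one wall. The stream
function is obtained from Schauder's fixed point theorem in a class of monotone
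functions, the amplitude of the nonlinearity being one of the unknowns. No
energy functional is used. The same construction yields their positive monotone
solution with non-convex superlevel sets, as well as the other two types of
least total curvature flows.
\end{abstract}

\maketitle

\section{Introduction}

We consider the steady incompressible Euler system in the strip
$\Om=\R\times(0,1)$,
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\bv\cdot\nabla\bv+\nabla P=0 &&\text{in }\Om,\\
&\operatorname{div}\bv=0 &&\text{in }\Om,
\end{aligned}\right.
\end{equation}
for a velocity $\bv=(v_1,v_2)$ and a pressure $P$, together with the slip
condition
\begin{equation}\label{slip}
v_2=0\quad\text{on }\partial\Om .
\end{equation}

Every shear flow $(v_1(x_2),0)$ is a solution. Hamel and Nadirashvili
\cite{HN} proved that there are no others if the speed is bounded away from
zero. Recent results on rigidity and flexibility in the strip include
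\cite{GWXY,HXZ}.

Gui, Xie and Xu \cite{GXX} showed that the directions $\bv/|\bv|$ of a bounded
non-shear $C^2$ flow fill either the whole unit circle, or exactly its upper or
lower closed half. Flows of the latter kind attain a sharp lower bound for the
total curvature, and are called \emph{least total curvature flows}. In
\cite{GRXX} they are sorted into three cases, according to whether $v_1$
changes sign
\begin{itemize}
\item[(a)] on both walls,
\item[(b)] on neither wall,
\item[(c)] on exactly one wall.
\end{itemize}
An example of case (a) was given in \cite{GXX}, and one of case (b) by
De Regibus and Ruiz \cite{DR}. Case (c) is the main result of Gui, Ruiz, Xie
and Xu \cite{GRXX}, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{GRXX}}]\label{main}
Problem \eqref{Euler}--\eqref{slip} has a bounded solution
$\bv\in C^\infty(\cOm)$ such that
\begin{enumerate}
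\item[(i)] $v_2>0$ in $\Om$;
\item[(ii)] the limit $\underline v_{1,-}=\lim_{x_1\to-\infty}v_1(x_1,0)$
exists and $v_1(\cdot,0)\le\underline v_{1,-}<0$ on $\R$, while
$v_1(x_1,1)<0$ for $x_1<0$ and $v_1(x_1,1)>0$ for $x_1>0$.
\end{enumerate}
\end{theorem}

As in \cite{GXX,DR,GRXX}, we look for a stream function solving
\begin{equation}\label{slee}
\left\{\begin{aligned}
&-\Delta u=f(u) &&\text{in }\Om,\\
&u(\cdot,0)=0,\quad u(\cdot,1)=c &&\text{on }\R,
\end{aligned}\right.
\end{equation}
with $f$ smooth and $c$ constant. Given such a $u$ and a primitive $F$ of $f$,
put
\begin{equation}\label{flow}
\bv=(-\partial_{x_2}u,\partial_{x_1}u),\qquad P=-F(u)-\tfrac12|\nabla u|^2 .
\end{equation}
The identity $\bv\cdot\nabla\bv=\frac12\nabla|\nabla u|^2-\Delta u\,\nabla u$
shows that $(\bv,P)$ solves \eqref{Euler}--\eqref{slip}.

Our construction also gives the second result of \cite{GRXX}, with a
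nonlinearity that is in addition positive, bounded and nondecreasing.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{GRXX}}]\label{nonconvex}
For some positive, bounded, nondecreasing $f\in C^\infty(\R)$, problem
\eqref{slee} with $c=0$ has a bounded solution $u\in C^\infty(\cOm)$ such that
$u>0$ and $\partial_{x_1}u>0$ in $\Om$, and the set
$\{x\in\Om:u(x)>\alpha\}$ is non-convex for every $\alpha\in(0,\frac14]$.
\end{theorem}

\begin{remark}
Monotone solutions are stable, so Theorem \ref{nonconvex} bears on the question
of Hamel, Nadirashvili and Sire \cite{HNS} whether stable solutions in convex
domains have convex superlevel sets. Counterexamples in bounded convex domains
have since been found by Zhang \cite{Zhang}.
\end{remark}

Let us describe the ideas of the proof. The argument of \cite{GRXX}, which
develops that of \cite{DR}, is variational. A parameter in $f$ is first tuned
until the one-dimensional energy has two global minimizers with no other between
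them. These are then joined by minimizers on long rectangles. Monotonicity comes
from the maximum principle at the principal eigenvalue, and a Hamiltonian
identity is used to keep the transition away from the ends of the rectangles and
to identify its limits.

We need none of these steps. We write $u=\phi(x_2)+w$, where $\phi$ is the
upstream profile, and solve $-\Delta w=\lambda h(\phi+w)$ for the pair
$(\lambda,w)$, where $h$ is a fixed smoothed step function. Since $h$ is
nondecreasing, the natural fixed point map preserves monotonicity in $x_1$. We
impose $\max w(0,\cdot)=1$, a level too low to switch $h$ on, and this rules out
solutions independent of $x_1$. To make the normalization possible we add a
source supported far to the right, which is then sent to infinity. The one
nonlinear estimate required is an upper bound for $\lambda$: if $\lambda$ were
large, the region where $h=1$ would spread leftwards from the added source, one
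unit at a time, and reach $x_1=0$.

Several ingredients are borrowed. The profiles $\phi=x_2$ and
$\phi=x_2(1-x_2)$, the use of a nonlinearity that is constant on the range of
$\phi$, and the geometric argument for non-convexity come from \cite{GRXX}.
Treating a parameter as an unknown and pinning the solution by its maximum on a
cross-section is the usual way to construct combustion fronts, where the
parameter is the speed \cite{BLL,BN}. Perturbing a positive operator,
normalizing it, and bounding the resulting eigenvalue by iteration goes back to
Krein and Rutman \cite{KR} and Krasnosel'skii \cite{Kr}. Forcing a monotone
recursion from one side is a device of Weinberger \cite{We}. Our contribution is
to combine these ideas for problem \eqref{slee}.

The construction is carried out in Section \ref{sec2}. Theorems \ref{main} and
\ref{nonconvex} are deduced from it in Sections \ref{sec3} and \ref{sec4}.

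\section{Fixed point construction of monotone heteroclinic solutions}
\label{sec2}

Fix a nondecreasing function $h\in C^\infty(\R)$ with
\[
h=0\ \text{ on }(-\infty,2],\qquad h=1\ \text{ on }[3,\infty).
\]
Functions of $x_2\in[0,1]$ are also regarded as functions on the strip. Both
theorems follow from the next proposition.

\begin{pro}\label{front}
Let $\phi\in C^\infty([0,1])$ with $|\phi|\le1$. There are $\lambda>0$ and
$w\in C^\infty(\cOm)$, with $w$ and $\nabla w$ bounded, such that
\begin{equation}\label{weq}
-\Delta w=\lambda h(\phi+w)\ \text{ in }\Om,\qquad w=0\ \text{ on }\partial\Om,
\end{equation}
and the following properties hold.
\begin{enumerate}
\item $\partial_{x_1}w>0$ in $\Om$, and
$\partial_{x_1}\partial_{x_2}w(\cdot,0)>0>\partial_{x_1}\partial_{x_2}w(\cdot,1)$
on $\R$.
\item In $C^1([0,1])$, $w(x_1,\cdot)$ tends to $0$ as $x_1\to-\infty$ and to a
function $w_+$ as $x_1\to+\infty$, where $w_+'(0)>1$ and $w_+'(1)<-1$.
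\end{enumerate}
\end{pro}

Besides the basic theory of the Laplacian (regularity, the strong maximum
principle and Hopf's lemma \cite{GT}), the proof uses only the
Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin}: \emph{a continuous map
of a nonempty compact convex subset of a Hausdorff locally convex space into
itself has a fixed point.}

We first recall some standard facts about the Dirichlet Green operator of the
strip. For $g\in L^\infty(\Om)$ it is given by
\[
Gg(x)=\frac1{4\pi}\int_{\Om}
\log\left(1+\frac{2\sin\pi x_2\,\sin\pi y_2}
{\cosh\pi(x_1-y_1)-\cos\pi(x_2-y_2)}\right)g(y)\,dy ,
\]
and $Gg$ is the bounded solution of $-\Delta w=g$, in the sense of
distributions, that vanishes on $\partial\Om$. We write $\|\cdot\|$ for the norm
of $C^{1,1/2}(\cOm)$, taken over the whole strip.

\begin{lemma}\label{green}
The operator $G$ has the following properties.
\begin{enumerate}
\item[(G1)] If $g\ge0$ is not a.e.\ zero, then $Gg>0$ in $\Om$. Moreover, $G$
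commutes with horizontal translations. Hence $G$ preserves order, and if $g$ is
nondecreasing in $x_1$, or independent of $x_1$, then so is $Gg$.
\item[(G2)] $\|Gg\|\le C_0\|g\|_{L^\infty}$ for an absolute constant $C_0$.
\item[(G3)] If $g_j$ is uniformly bounded and $g_j\to g$ pointwise, then
$Gg_j\to Gg$ in $C^1_{\rm loc}(\cOm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (G1) is read off from the kernel. Since $G1=\frac12x_2(1-x_2)$, we have
$|Gg|\le\frac18\|g\|_{L^\infty}$. Now reflect $Gg$ and $g$ oddly across the
walls. The interior $W^{2,4}$ estimate on unit discs \cite[Chapter 9]{GT} and
the embedding $W^{2,4}\subset C^{1,1/2}$ give (G2). In (G3), pointwise
convergence follows from dominated convergence, and it improves to
$C^1_{\rm loc}$ convergence by (G2) and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{front}]
For $w\in C(\cOm)$ and an integer $k\ge0$, set
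\[
N(w)=\max_{0\le x_2\le1}w(0,x_2),\qquad
A_k=[k,\infty)\times[\tfrac13,\tfrac23],
\]
and let $\chi_k$ be the indicator function of $A_k$. We proceed in four steps.

\medskip
{\bf Step 1. A forced problem.}
Fix $n\ge1$. By (G1), $\delta_n:=N(G\chi_n)>0$. The set
\[
K_n=\left\{w\in C^{1,1/2}(\cOm):\ \|w\|\le 2C_0/\delta_n,\
\partial_{x_1}w\ge0\right\}
\]
is nonempty and convex. By the Arzel\`a--Ascoli theorem, it is compact in
$C(\cOm)$ for the topology of locally uniform convergence. For $w\in K_n$ define
\[
T_nw=\frac{Gg}{N(Gg)},\qquad\text{where } g=h(\phi+w)+\chi_n .
\]
Here $g$ is nondecreasing in $x_1$ and $\chi_n\le g\le2$, so that
$N(Gg)\ge\delta_n$. Thus $T_n$ maps $K_n$ into itself by (G1) and (G2), and it
is continuous by (G3). A fixed point $w_n\in K_n$ satisfies, for some
$\lambda_n>0$,
\begin{equation}\label{approx}
w_n=\lambda_nGg_n,\qquad g_n=h(\phi+w_n)+\chi_n,\qquad N(w_n)=1 .
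\end{equation}

{\bf Step 2. A uniform bound for $\lambda_n$.}
Let $\beta=\min\{G\chi_1(0,x_2):\frac13\le x_2\le\frac23\}$, which is positive
by (G1). Since $G\chi_1$ is nondecreasing in $x_1$, we have $G\chi_1\ge\beta$ on
$A_0$. By translation,
\[
G\chi_k\ge\beta\quad\text{on }A_{k-1}\qquad\text{for every }k\ge1 .
\]
We claim that $\lambda_n<4/\beta$. Suppose instead that $\lambda_n\beta\ge4$.
Then, for every $k\ge1$,
\[
g_n\ge\chi_k
\quad\Longrightarrow\quad w_n\ge4\ \text{ on }A_{k-1}
\quad\Longrightarrow\quad g_n\ge\chi_{k-1}.
\]
The first implication holds because $w_n=\lambda_nGg_n\ge\lambda_nG\chi_k$. The
second holds because $w_n\ge4$ gives $\phi+w_n\ge3$, and so $h(\phi+w_n)=1$.
Starting from $g_n\ge\chi_n$ and taking $k=n,n-1,\dots,1$, we find that
$w_n\ge4$ on $A_0$. This contradicts $N(w_n)=1$.

\medskip
{\bf Step 3. Removing the forcing.}
By Step 2 and (G2), $\|w_n\|\le8C_0/\beta$. Along a subsequence, therefore,
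$\lambda_n\to\lambda$ and $w_n\to w$ in $C^1_{\rm loc}(\cOm)$. Since
$\chi_n\to0$ pointwise, (G3) allows us to pass to the limit in \eqref{approx}:
\begin{equation}\label{limit}
w=\lambda Gg,\qquad g=h(\phi+w),\qquad N(w)=1,\qquad \partial_{x_1}w\ge0 .
\end{equation}
As $N(w)=1$, we have $\lambda>0$ and $g\not\equiv0$. The function $w$ solves
\eqref{weq} and has finite norm $\|w\|$. Since $h$ and $\phi$ are smooth,
repeated use of Schauder regularity up to the flat boundary gives
$w\in C^\infty(\cOm)$.

\medskip
{\bf Step 4. Strict monotonicity and limits.}
For $x_1\le0$, \eqref{limit} gives $w\le1$, hence $\phi+w\le2$ and $g=0$. As
$g\not\equiv0$, it follows that $g$, and therefore $w$, is not independent of
$x_1$. So $z=\partial_{x_1}w$ is nonnegative and not identically zero. It
vanishes on $\partial\Om$ and satisfies
\[
-\Delta z=\lambda h'(\phi+w)\,z\ge0\quad\text{in }\Om .
\]
The strong maximum principle and Hopf's lemma now give property (1).

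Being bounded and nondecreasing in $x_1$, the function $g$ has pointwise limits
$g_\pm(x_2)\ge0$ as $x_1\to\pm\infty$, and $g_-=0$. Applying (G3) to the
horizontal translates of $g$, we see that $w(x_1,\cdot)\to w_\pm:=\lambda Gg_\pm$
in $C^1([0,1])$. In particular $w_-=0$. The function $w_+$ vanishes at $0$ and
$1$, and it is concave because $-w_+''=\lambda g_+\ge0$. Since
$w_+\ge w(0,\cdot)$ and $N(w)=1$, there is $s\in(0,1)$ with $w_+(s)\ge1$. By
concavity,
\[
w_+'(0)\ge\frac1s>1,\qquad w_+'(1)\le-\frac1{1-s}<-1 .
\]
This proves property (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{front} with $\phi(x_2)=x_2$. Then $u=x_2+w$ solves
\eqref{slee} with $f=\lambda h$ and $c=1$. By \eqref{flow},
\[
\bv=(-1-\partial_{x_2}w,\ \partial_{x_1}w)\in C^\infty(\cOm)
\]
is a bounded solution of \eqref{Euler}--\eqref{slip}. Property (1) gives $v_2>0$
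in $\Om$, which is (i).

By properties (1) and (2), $v_1(\cdot,0)$ is strictly decreasing and tends to
$-1$ at $-\infty$. Hence $v_1(\cdot,0)<\underline v_{1,-}=-1$ on $\R$. Likewise,
$v_1(\cdot,1)$ is strictly increasing, with limit $-1$ at $-\infty$ and limit
$-1-w_+'(1)>0$ at $+\infty$. It therefore has exactly one zero. Translating the
flow horizontally so that this zero is at $x_1=0$, we obtain (ii).
\end{proof}

\begin{remark}
On the segment $\{1\}\times[0,1]$ this velocity field never vanishes, and it
turns from the direction $(-1,0)$ to the direction $(1,0)$. Since $v_2\ge0$
everywhere, its directions fill exactly the upper closed semicircle. So it is a
least total curvature flow, of case (c).
\end{remark}

\begin{remark}
The other two cases also follow from Proposition \ref{front}. With $\phi=0$ and
$f=\lambda h$, one gets $v_1(\cdot,0)<0<v_1(\cdot,1)$, which is case (b). With
$\phi=-x_2(1-x_2)$ and $f=\lambda h-2$, the function $v_1(\cdot,0)$ decreases
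from $1$ to $1-w_+'(0)<0$, and $v_1(\cdot,1)$ increases from $-1$ to
$-1-w_+'(1)>0$, which is case (a).
\end{remark}

\section{Proof of Theorem \ref{nonconvex}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Apply Proposition \ref{front} with $\phi(x_2)=x_2(1-x_2)$. Then $u=\phi+w$ is a
bounded smooth solution of \eqref{slee} with $f=2+\lambda h$ and $c=0$. We have
$\partial_{x_1}u>0$ in $\Om$, and $u(x_1,\cdot)\to\phi$ as $x_1\to-\infty$.
Hence $u>\phi>0$ in $\Om$.

Let $\alpha\in(0,\frac14]$ and $U=\{x\in\Om:u(x)>\alpha\}$, and take
$b\in[\frac12,1)$ with $\phi(b)=\alpha$. Since $u>\phi$, the open set $U$
contains the line $\R\times\{\frac12\}$ and the point $(0,b)$. It thus contains
$(0,b')$ for some $b'\in(b,1)$. If $U$ were convex, it would contain
$\R\times[\frac12,b')$. But for $s\in(b,b')$ we have
$u(x_1,s)\to\phi(s)<\alpha$ as $x_1\to-\infty$. Therefore $U$ is not convex.
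\end{proof}

\end{document}
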